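\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\pmi}{{\bf p}_-}
\newcommand{\ppl}{{\bf p}_+}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A Short Existence Proof for a Degenerate Isoperimetric Problem in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:} We give an elementary proof of a theorem of Dadok and Sternberg.
It concerns shortest curves of prescribed Euclidean area joining two non-degenerate zeros of a
potential $W$, with length measured in the metric $W\,ds^2$, and it says that such curves exist
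whenever the area is close to that of a minimizing geodesic. We replace the constraint by a small
penalty and make two comparisons, one with a chord and one with a sheared curve. The same argument
shows that the minimizer has finite Euclidean length and no loops at the zeros.

\section{Introduction}

Given a potential $W:\R^2\to[0,\infty)$ with wells at two points $\pmi$ and $\ppl$, put
$F:=\sqrt{W}$ and assign to a curve $\gamma$ from $\pmi$ to $\ppl$ the length and signed area
\[
E(\gamma):=\int F(\gamma)\abs{\gamma'}\,dt\qquad\mbox{and}\qquad
\mA(\gamma):=\int_\gamma\omega_0,\quad\mbox{where }\omega_0:=p_1\,dp_2 .
\]
The degenerate isoperimetric problem asks, for a given $A\in\R$, for a curve attaining
\begin{equation}\label{mainprob}
\inf\big\{E(\gamma):\ \gamma\mbox{ joins }\pmi\mbox{ to }\ppl,\ \mA(\gamma)=A\big\}.
\end{equation}
Since $F$ vanishes at the wells, a bound on $E$ gives no bound on Euclidean length. A minimizing
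sequence may therefore store area in ever tighter coils around a well and lose it in the limit.

Alama, Bronsard, Contreras, Dadok and Sternberg \cite{ABCDS} introduced this problem in order to
construct traveling waves for a bi-stable Hamiltonian system, and they used calibrations to solve
it when $W$ is exactly quadratic near the wells. Dadok and Sternberg \cite{DS} then treated smooth
potentials with positive definite Hessian at the wells. They showed that a minimizer need not
exist in general, but that one does exist when $A$ is close to the area $\mA(\gamma_0)$ of an
unconstrained minimizer $\gamma_0$ \cite[Theorem 5.3]{DS}. Their proof, the only earlier one known
to us, lifts the problem to a singular Carnot-Carath\'eodory metric on $\R^3$ and applies the
Hopf-Rinow theorem for length spaces. It then computes the cost of storing area at a well by a
blow-up to the explicit solutions of \cite{ABCDS}, and concludes through regularity and
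compactness for the Euler-Lagrange equation.

In this article we prove their result, Theorem \ref{mainresult} below, without any of these
tools. We minimize $E+\mu\abs{\mA-A}$ for a small fixed $\mu>0$. Comparison with chords near the
wells bounds the Euclidean length and so produces a minimizer. Comparison with a sheared copy of
this minimizer shows that its area is $A$. Beyond calculus we use only the Arzel\`a-Ascoli theorem
and weak convergence in $L^2$. We allow any finite number of wells, a generality indicated in
\cite{DS}. The absence of loops at the wells \cite[Theorem 5.4]{DS}, which is the additional fact
needed for the application to traveling waves, follows at once and on the same interval of areas.

The guiding principle is that of \cite{DS}: close to a geodesic, area is cheaper to acquire away
from the wells than at them. Our shear is a global version of the bump used there, and is an
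instance of Almgren's volume-fixing variations \cite{Alm}. Trading a volume constraint for a
penalty is also a well-known device, see \cite{AAC,EF}, although the penalty is usually taken
large and here it must be small. Bounds on the Euclidean length of unconstrained geodesics in
degenerate metrics appear in \cite{S,CG}, and our comparison with chords is akin to the
quasi-geodesic property of minimizing magnetic geodesics at high energy \cite{PS}. The proof
below does not rely on any result from these papers.

Section 2 introduces the penalized length and the comparison with chords. In Section 3 we minimize
the penalized length, and in Section 4 we show that the minimizer solves \eqref{mainprob}.

\section{A reformulation in terms of a penalized length}

We first fix the hypotheses. The potential $W:\R^2\to[0,\infty)$ is of class $C^2$, its zero set
$Z$ consists of $k\geq2$ points, among them $\pmi\neq\ppl$, and
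\begin{equation}\label{hyp}
D^2W(z)>0\quad\mbox{for all }z\in Z,\qquad\qquad\liminf_{\abs{p}\to\infty}W(p)>0.
\end{equation}
We write $\rho(p):=\operatorname{dist}(p,Z)$, and $D_r(z)$ denotes the closed disc with center $z$
and radius $r\geq0$.

Following \cite{ZS}, we admit curves that may have infinite Euclidean length near the wells. A
{\em competitor} is a continuous map $\gamma:[a,b]\to\R^2$ from $\pmi$ to $\ppl$ that is locally
Lipschitz on the open set $\{t:\gamma(t)\notin Z\}$ and has $E(\gamma)<\infty$. Integrals along
$\gamma$ are computed on each component of this set, as improper integrals if necessary, and then
summed. For a Lipschitz curve this gives the usual integral, since $\gamma'=0$ a.e.\ on
$\gamma^{-1}(Z)$. We pose \eqref{mainprob} among all competitors; narrower classes are covered by
Remark \ref{classes}. Throughout, $\gamma_0$ is an unconstrained minimizing geodesic, that is, a
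competitor with
\[
E(\gamma_0)=m:=\inf\{E(\gamma):\ \gamma\mbox{ is a competitor}\}.
\]

For any competitor, uniform continuity shows that all but finitely many of the components above
are closed loops, and the others form a chain from $\pmi$ to $\ppl$. Hence
$\int_\gamma d\phi=\phi(\ppl)-\phi(\pmi)$ for every smooth $\phi$, and changing $\omega_0$ by an
exact form only adds a constant to $\mA$. We use this twice. First, a rotation changes $\omega_0$
by an exact form, so we may assume that $\ppl$ has greater height (second coordinate) than $\pmi$.
Second, choosing a smooth $\phi$ equal to $z_1p_2$ near each well $z=(z_1,z_2)$, we get
\begin{equation}\label{gauge}
\mA(\gamma)=\int_\gamma\omega+\mbox{const.},\qquad\mbox{where }\omega:=\omega_0-d\phi
\mbox{ vanishes on }Z.
\end{equation}

By the condition at infinity in \eqref{hyp}, some closed disc $B$ contains $Z$ and every
competitor with $E\leq m+1$. On any bounded set, $F$ is comparable to $\rho$ by the Hessian
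condition, while $\abs{\omega}$ is at most a multiple of $\rho$. In particular, the integral in
\eqref{gauge} converges absolutely for every competitor, and we can fix constants $c,C>0$ and
$\mu\in(0,1]$ such that
\begin{equation}\label{constants}
c\rho\leq F\leq C\rho\qquad\mbox{and}\qquad\mu\abs{\omega}\leq\tfrac12F\qquad\mbox{on }B.
\end{equation}

From now on we suppose that $\abs{A-\mA(\gamma_0)}<1$, and we define the penalized length
\[
J(\gamma):=E(\gamma)+\mu\abs{\mA(\gamma)-A}.
\]
Note that $J(\gamma_0)<m+1$, and that every competitor with $J<m+1$ lies in $B$. With our choice
of $\mu$, the penalty for discarding an arc is at most half the length saved. This gives the
following estimate.

\begin{lemma}\label{chord}
Let $z\in Z$ and $r\geq0$, and let $\gamma$ be a competitor in $B$ that meets $D_r(z)$. Let
$\sigma$ be the arc of $\gamma$ between its first and last visits to $D_r(z)$. Replacing $\sigma$
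by the chord joining its endpoints yields a competitor $\tilde\gamma$ in $B$ with
\begin{equation}\label{cut}
J(\tilde\gamma)\leq J(\gamma)-\tfrac12E(\sigma)+3Cr^2 .
\end{equation}
\end{lemma}

\begin{proof}
The chord $\ell$ lies in the convex set $B\cap D_r(z)$, where $F\leq Cr$, so $E(\ell)\leq2Cr^2$.
By \eqref{gauge} and \eqref{constants},
\[
\mu\abs{\mA(\tilde\gamma)-\mA(\gamma)}=\mu\abs{\int_\ell\omega-\int_\sigma\omega}
\leq\tfrac12E(\ell)+\tfrac12E(\sigma).
\]
Adding $E(\tilde\gamma)-E(\gamma)=E(\ell)-E(\sigma)$, we find
$J(\tilde\gamma)-J(\gamma)\leq\frac32E(\ell)-\frac12E(\sigma)$.
\end{proof}

\section{Existence for the penalized problem}

Let $X_N$ be the set of Lipschitz competitors of Euclidean length at most $N$. We will minimize
$J$ over $X_N$ and find that the restriction on length is inactive once $N$ is large. Let $d$ be
the diameter of $B$ and set $N_0:=24kCd/c$, a number that does not depend on $A$.

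\begin{prop}\label{penalized}
The infimum of $J$ over all competitors is attained by a curve in $X_{N_0}$.
\end{prop}

\begin{proof}
We first check that $j_N:=\inf_{X_N}J$ tends to $\inf J$ as $N\to\infty$. Take a competitor
$\gamma$ with $J(\gamma)<m+1$, and take $r>0$ so small that the discs $D_r(z)$, $z\in Z$, are
disjoint. Apply Lemma \ref{chord} to each disc in turn, skipping any that the current curve
misses. Each chord stays in its own disc, so the final curve consists of finitely many chords and
closed sub-arcs of $\gamma$ that avoid $Z$. It is therefore Lipschitz, and its penalized length is
at most $J(\gamma)+3kCr^2$. Letting $r\to0$ proves the claim.

Now let $N\geq N_0$ be large enough that $j_N<m+1$. Parametrize a minimizing sequence
$\zeta_i\in X_N$ on $[0,1]$ with constant Euclidean speed, so that $\abs{\zeta_i'}\leq N$. A
subsequence converges uniformly to some $\gamma_N\in X_N$, with derivatives converging weakly in
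$L^2$. Along this subsequence,
\[
\mA(\zeta_i)=\int_0^1\zeta_i^{(1)}\big(\zeta_i^{(2)}\big)'\,dt\to\mA(\gamma_N)
\qquad\mbox{and}\qquad
E(\zeta_i)=\int_0^1F(\gamma_N)\abs{\zeta_i'}\,dt+o(1).
\]
The last integral is convex and continuous as a function of $\zeta_i'\in L^2$, hence weakly lower
semicontinuous. Thus $J(\gamma_N)=j_N$, and in particular $\gamma_N$ lies in $B$.

It remains to bound the Euclidean length of $\gamma_N$. Replacing an arc by its chord preserves
$X_N$, so minimality and \eqref{cut} force $E(\sigma)\leq6Cr^2$ for every disc $D_r(z)$ that
$\gamma_N$ meets. The arc $\sigma$ includes every visit of $\gamma_N$ to that disc. Summing over
the wells, we obtain
\[
\int_{\{\rho(\gamma_N)\leq r\}}F(\gamma_N)\abs{\gamma_N'}\,dt\leq6kCr^2\qquad\mbox{for all }r>0.
\]
Since $F\geq cr/2$ at points of $B$ where $\rho>r/2$, the part of $\gamma_N$ in
$\{r/2<\rho\leq r\}$ has Euclidean length at most $12kCr/c$. Summing over
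$r=d,\,d/2,\,d/4,\ldots$ gives $\gamma_N\in X_{N_0}$. Hence $j_N=j_{N_0}$ for all large $N$. By
the first paragraph this common value is $\inf J$, and $\gamma_N$ attains it.
\end{proof}

\section{Existence for prescribed areas near $\mA(\gamma_0)$}

The idea of this last step is the following. If the minimizer of $J$ had the wrong area, its
length would change at the rate $\pm\mu$ under a deformation that changes area at unit rate. Given
a uniform bound on second derivatives, we could then shorten it by a definite amount. This is
impossible for a curve that is already almost as short as $\gamma_0$.

A single deformation serves for all curves. Fix a non-trivial closed interval $I$ that lies
between the heights of $\pmi$ and $\ppl$ and contains the height of no well. Fix also a smooth
function $g:\R\to\R$ supported in $I$ with $\int g=1$. For a curve
$\gamma=(\gamma^{(1)},\gamma^{(2)})$ and $s\in\R$, define the sheared curve
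\[
\gamma^s:=\big(\gamma^{(1)}+s\,g(\gamma^{(2)}),\ \gamma^{(2)}\big).
\]

\begin{lemma}\label{shear}
There is a constant $K\geq1$, independent of $A$, with the following property. If
$\gamma\in X_{N_0}$ lies in $B$, then each $\gamma^s$ is a competitor with
$\mA(\gamma^s)=\mA(\gamma)+s$, and $f(s):=E(\gamma^s)$ is of class $C^2$ with $\abs{f''}\leq K$
on $[-1,1]$.
\end{lemma}

\begin{proof}
The shear is smooth and fixes the wells, so $\gamma^s$ is a Lipschitz competitor. As
$\gamma^{(2)}$ starts below $I$ and ends above it,
\[
\mA(\gamma^s)-\mA(\gamma)=s\int g(\gamma^{(2)})\,\big(\gamma^{(2)}\big)'\,dt=s\int_Ig=s.
\]
Parametrizing $\gamma$ by Euclidean arclength, we have $f(s)=\int G(s,\gamma,\gamma')\,dt$ over an
interval of length at most $N_0$, where
\[
G(s,p,v):=F\big(p_1+sg(p_2),\,p_2\big)\,\abs{\big(v_1+sg'(p_2)v_2,\ v_2\big)}.
\]
If $p_2\notin I$, then $G$ does not depend on $s$. If $p_2\in I$ and $\abs{v}=1$, then neither
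factor vanishes, so $G$ is $C^2$ near $(s,p,v)$. We may thus differentiate twice under the
integral and take $K:=\max\{1,N_0M\}$, where $M$ is the maximum of $\abs{\partial_s^2G}$ on the
compact set $\{\abs{s}\leq1,\ p\in B,\ p_2\in I,\ \abs{v}=1\}$.
\end{proof}

We are ready to prove the theorem of Dadok and Sternberg.

\begin{thm}\label{mainresult}
Assume \eqref{hyp}, and let $\gamma_0$ be any unconstrained minimizing geodesic from $\pmi$ to
$\ppl$. Put $\e_0:=\mu/(2K)>0$. Whenever $\abs{A-\mA(\gamma_0)}<\e_0$, problem \eqref{mainprob}
has a solution, which may be taken to be Lipschitz with Euclidean length at most $N_0$.
\end{thm}

\begin{proof}
Since $\e_0<1$, Proposition \ref{penalized} provides a minimizer $\gamma\in X_{N_0}$ of $J$ among
all competitors. Comparison with $\gamma_0$ gives
\begin{equation}\label{almost}
E(\gamma)\leq J(\gamma)\leq J(\gamma_0)<m+\mu\e_0 .
\end{equation}
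In particular $\gamma$ lies in $B$, and Lemma \ref{shear} applies.

Suppose that $\mA(\gamma)\neq A$. Then $s\mapsto J(\gamma^s)=f(s)+\mu\abs{\mA(\gamma)+s-A}$ is
differentiable at its minimum point $s=0$, so $\abs{f'(0)}=\mu$. For $s:=-f'(0)/K\in[-1,1]$,
Taylor's theorem and \eqref{almost} yield
\[
E(\gamma^s)\leq f(0)+sf'(0)+\frac{K}{2}s^2=E(\gamma)-\frac{\mu^2}{2K}=E(\gamma)-\mu\e_0<m,
\]
contrary to the definition of $m$. Therefore $\mA(\gamma)=A$, and every competitor $\zeta$ with
$\mA(\zeta)=A$ satisfies $E(\gamma)=J(\gamma)\leq J(\zeta)=E(\zeta)$.
\end{proof}

Loops at the wells, called bubbles in \cite{DS}, are now easy to exclude.

\begin{thm}\label{nobubbles}
If $\abs{A-\mA(\gamma_0)}<\e_0$, then no solution of \eqref{mainprob} returns to a well after
leaving it. In particular, a solution parametrized without intervals of constancy meets $\pmi$ and
$\ppl$ only at its endpoints.
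\end{thm}

\begin{proof}
The preceding proof shows that the infimum in \eqref{mainprob} equals $\inf J$, so every solution
minimizes $J$ and lies in $B$. By Lemma \ref{chord} with $r=0$, the arc $\sigma$ between its first
and last visits to a well has $E(\sigma)=0$. Hence $\sigma$ is constant.
\end{proof}

\begin{rmrk}\label{classes}
Both theorems remain true if \eqref{mainprob} and $\gamma_0$ are defined using any narrower class
of competitors that contains the Lipschitz ones. Indeed, Lemma \ref{chord} and the first paragraph
of the proof of Proposition \ref{penalized} are valid with $\mu=0$, and they show that the infimum
of $E$ over Lipschitz competitors is again $m$. Thus $\gamma_0$ is still minimizing in our sense,
and the solution given by Theorem \ref{mainresult}, being Lipschitz, belongs to the narrower class.
\end{rmrk}

\end{document}
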